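\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\Z}{\mathbb{Z}}

\title{Johnson-Levine homomorphisms and surgery on 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Johnson-Levine (or Lagrangian) filtration measures how far a mapping class is from extending over a fixed handlebody, as seen by the nilpotent quotients of the fundamental group of the handlebody. J. Levine conjectured that the associated homomorphisms are surjective in large genus, even on the group of the complementary handlebody, and that every integral homology sphere has Heegaard gluing maps arbitrarily deep in this filtration. We prove both conjectures. We then classify, for every $k$, all compact oriented $3$-manifolds up to regluing handlebodies by elements of the $k$-th term of the filtration. A complete invariant is the $k$-th nilpotent quotient of the fundamental group together with a reduction of the fundamental class. For homology cylinders, it follows that the tree reduction of the LMO functor in degrees less than $k$ is a complete invariant of this surgery relation.
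\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\M$ be the mapping class group of a compact oriented surface $\Sigma$ of genus $g$ with one boundary component. Through Heegaard splittings, each filtration of $\M$ raises a question about $3$-manifolds: what is preserved when a gluing map is modified by a deep element of the filtration? For the Johnson filtration $\{J_k\M\}_{k\geq1}$ this question goes back to S. Morita \cite{Mor89}, who showed that every integral homology sphere has a gluing map in $J_2\M$. The same holds for $J_3\M$ by W. Pitsch \cite{Pit08} and for $J_4\M$ by Q. Faes \cite{Fae22}. W. Pitsch and R. Riba \cite{PR} proved that it fails for $J_5\M$.

In \cite{Lev01,Lev06}, J. Levine proposed a filtration which is adapted to Heegaard splittings. Fix a handlebody $V$ bounded by the closed-up surface, and put $\pi'=\pi_1(V)$ and $H'=H_1(V)$. Apart from a homological condition, a mapping class lies in the $k$-th term $J_k^L\M$ when it sends the meridians of $V$ into $\Gamma_{k+1}\pi'$. The quotient $J_k^L\M/J_{k+1}^L\M$ embeds, by a homomorphism $\tau_k^L$, into the kernel $D_k(H')$ of the Lie bracket $H'\otimes\LL_{k+1}(H')\to\LL_{k+2}(H')$. Following A. Vera \cite{Ver}, we speak of the \emph{Johnson-Levine filtration} and the \emph{Johnson-Levine homomorphisms}. On the larger monoid of homology cobordisms, $\tau_k^L$ is surjective \cite{Lev01}, and it is the leading term of the upper tree reduction of the LMO functor \cite{Ver}.

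For the mapping class group, J. Levine made two conjectures in \cite{Lev06}. The first is that, for $g>k$, every element of $D_k(H')$ is the value of $\tau_k^L$ on a mapping class which extends over the complementary handlebody $\mathbb{S}^3\setminus V$. He proved this for odd $k$. For even $k$ he realized the subgroup $2D_k(H')$, and he noted that the case $k=2$ follows in large genus from \cite{Pit08}. The second conjecture, which he observed to be a consequence of the first, is that every integral homology sphere has a gluing map in $J_k^L\M$ for every $k$. By the results quoted above this holds for $k\leq4$; see also \cite{Fae23}. For larger $k$ it cannot be deduced from the Johnson filtration, because of \cite{PR}.

We prove both conjectures. The first holds as soon as $2g\geq k+3$ (Theorem \ref{thm:onto}). The second holds for every given Heegaard splitting of genus $g$ with $2g\geq k+2$, and for its two handlebodies at the same time (Theorem \ref{thm:spheres}). Thus no invariant of homology spheres, of finite type or not, obstructs a gluing map from lying deep in the Johnson-Levine filtration.

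Our main result answers the question above for all $3$-manifolds and in all degrees. Call two compact oriented $3$-manifolds \emph{$L_k$-equivalent} if they are related by removing handlebodies and gluing them back by elements of $J_k^L\M$. Theorem \ref{thm:main} classifies this relation. For closed manifolds it says that $M$ and $M'$ are $L_k$-equivalent if and only if there is an isomorphism
$$\pi_1(M)/\Gamma_{k+1}\cong\pi_1(M')/\Gamma_{k+1}$$
under which the fundamental classes agree modulo the classes coming from a free nilpotent group of class $k$. When $k=2j$, this is equivalent to the existence of an isomorphism $\pi_1(M)/\Gamma_{j+1}\cong\pi_1(M')/\Gamma_{j+1}$ which matches the fundamental classes exactly. Moreover, a single regluing is always enough, and it can be done along a stabilization of any Heegaard surface of $M$. For homology cylinders we obtain a surgery interpretation of the whole tree reduction of the LMO functor (Corollary \ref{cor:LMO}).

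The proof has three parts. First, we realize the elements of $D_k(H')$ by mapping classes which become trivial when one prescribed curve is compressed. For tree diagrams this refines the commutator argument of \cite{Lev06}. The generators missing in \cite{Lev06} are halves of symmetric trees. For string links they are realized by Bing doubling the Whitehead link \cite{Coc90,Ver}, which does not provide mapping classes. We obtain them from Dehn twists along curves lying deep in $\pi'$, by a formula analogous to one of Y. Kuno and G. Massuyeau \cite{KM21}. Second, we use these mapping classes to exchange a homology handlebody for a genuine one. Third, we construct the required homology handlebody by a bordism argument. This last step follows T. Cochran, A. Gerges and K. Orr \cite{CGO01}, who classified closed $3$-manifolds up to Dehn surgeries along knots lying deep in the lower central series.

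Section \ref{sec:prelim} fixes the notation and recalls the two filtrations. Section \ref{sec:onto} proves the surjectivity of the Johnson-Levine homomorphisms. Section \ref{sec:heegaard} applies it to Heegaard splittings of homology handlebodies and homology spheres. Section \ref{sec:class} contains the classification theorem and its relation with the LMO functor.

\medskip
\noindent\textbf{Notation.} We write $\Gamma_1G=G$, $\Gamma_{k+1}G=[G,\Gamma_kG]$ and $N_kG=G/\Gamma_{k+1}G$. The free Lie ring on a free abelian group $H$ is $\LL(H)=\bigoplus_k\LL_k(H)$. Homology has integer coefficients. The symbols $f_\#$ and $f_*$ denote the maps induced on $\pi_1$ and on homology, and $t_c$ is the Dehn twist along $c$. Homeomorphisms preserve orientations.

\section{Johnson and Johnson-Levine homomorphisms}\label{sec:prelim}

\subsection{Preliminaries}

Let $V=V_g\subset\mathbb{S}^3$ be the product of a planar disk with $g$ holes by an interval, and let $W$ be the complementary handlebody. We obtain $\Sigma=\Sigma_{g,1}$ by removing a small disk from the lower face of $\partial V$. Elements of $\M=\M_{g,1}$ are extended to $\partial V$ by the identity. Let $\HH_V$ and $\HH_W$ be the subgroups of those which extend over $V$ and over $W$, and let $\I$ be the Torelli group.

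Let $\beta_i$ be the curve on the upper face which goes counterclockwise around the $i$-th hole. Let $\Delta_1,\ldots,\Delta_g$ be disjoint vertical disks joining the holes to the outer side, such that $\alpha_i=\partial\Delta_i$ meets $\beta_i$ once and misses the other $\beta$'s. For $i\neq l$, choose a simple closed curve $\beta_{il}=\beta_{li}$ on the upper face which encloses exactly the holes $i$ and $l$, misses all the $\beta$'s, and meets each of $\alpha_i,\alpha_l$ once.

After basing, the $\alpha_i,\beta_i$ form a basis of $\pi=\pi_1(\Sigma)$. We orient the $\alpha_i$ so that the classes $a_i,b_i$ form a symplectic basis of $(H,\omega)$, where $H=H_1(\Sigma)$. Let $\iota:\Sigma\to V$ be the inclusion. The group $\pi'=\pi_1(V)$ is free on the elements $x_i=\iota_\#(\beta_i)$, and we also write $x_i$ for their classes in $H'=H_1(V)$. The kernel $\mathbb{A}$ of $\iota_\#$ is normally generated by the $\alpha_i$, and the kernel $A$ of $\iota_*$ is spanned by the $a_i$. We identify $\Gamma_k\pi'/\Gamma_{k+1}\pi'$ with $\LL_k(H')$.

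\subsection{The two filtrations}

The subgroup $J_k\M$ is the kernel of the action on $N_k\pi$. It carries the Johnson homomorphism $\tau_k$, with values in the kernel $D_k(H)$ of the bracket $H\otimes\LL_{k+1}(H)\to\LL_{k+2}(H)$, see \cite{Joh80,Mor93}. The Johnson-Levine filtration is
$$J_k^L\M=\{h\in\M\ |\ h_*|_A=\mathrm{Id}_A,\ \ \iota_\#h_\#(\mathbb{A})\subseteq\Gamma_{k+1}\pi'\},\qquad k\geq1.$$
For $h\in J_k^L\M$ put
\begin{equation}\label{eq:tauL}
\tau_k^L(h)=-\sum_{i=1}^g x_i\otimes\{\iota_\#h_\#(\alpha_i)\},
\end{equation}
where the braces denote the class in $\LL_{k+1}(H')$. We use the following facts from \cite{Lev01,Lev06}; see also \cite[Sections 3 and 4]{Ver}. The set $J_k^L\M$ is a subgroup containing $J_k\M$ and $\HH_V\cap\I$. The map $\tau_k^L$ is a homomorphism to $D_k(H')$ with kernel $J_{k+1}^L\M$. On $J_k\M$ we have $\tau_k^L=\iota_*\circ\tau_k$.

\subsection{Diagrammatic description}

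By a \emph{tree} of degree $k$ we mean a unitrivalent tree with $k$ cyclically oriented trivalent vertices, whose $k+2$ legs are colored by elements of $H$ or $H'$. A rooted tree defines a Lie monomial. We identify a tree $T$ with the element
$$\sum_{v\text{ leg}}\mathrm{color}(v)\otimes(T\text{ rooted at }v)$$
of $D_k$. The AS, IHX and multilinearity relations then hold, and $D_1(H)=\Lambda^3H$. The Johnson homomorphisms send commutators to Lie brackets. The bracket of two trees is, up to a global sign, the sum of all ways of gluing a leg of the first to a leg of the second, weighted by the value of $\omega$ on their colors \cite{Mor93,GL05,Lev06}.

For Lie monomials $u,v$, let $u\odot v$ be the tree obtained by joining their roots. This extends to a symmetric bilinear operation on $\LL(H')$. View $\LL(H')$ inside the tensor algebra, which acts on it by the adjoint action, denoted by a dot. Write $u=\sum_i(\partial_iu)\,x_i$, and let the bar be the anti-automorphism with $\overline{x_i}=-x_i$. In the tree $u\odot v$, the legs of $u$ contribute $\sum_ix_i\otimes\overline{\partial_iu}\cdot v$. This follows by induction on the length of $u$ from
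$$[u_1,u_2]\odot v=u_1\odot[u_2,v]=u_2\odot[v,u_1],\qquad \partial_i[u_1,u_2]=u_1\,\partial_iu_2-u_2\,\partial_iu_1.$$
Hence, for $u\in\LL_{j+1}(H')$, the element
\begin{equation}\label{eq:q}
q(u):=\tfrac12\,u\odot u=\sum_{i=1}^gx_i\otimes\overline{\partial_iu}\cdot u
\end{equation}
belongs to $D_{2j}(H')$. It satisfies $q(-u)=q(u)$ and
\begin{equation}\label{eq:quad}
q(u+v)=q(u)+q(v)+u\odot v.
\end{equation}

The group $D_k(H')$ is graded by the \emph{multidegree} $(d_1,\ldots,d_g)$, where $d_i$ counts the occurrences of $x_i$ and $\sum d_i=k+2$.

\begin{lemma}\label{lem:gens}
Each multihomogeneous component of $D_k(H')$ is generated by the elements of that multidegree among the following: trees colored by $x_1,\ldots,x_g$ and, if $k=2j$, the elements $q([x_l,w])$ with $w$ a Lie monomial of length $j$ in $x_1,\ldots,x_g$.
\end{lemma}

\begin{proof}
J. Levine \cite{Lev02,LevQ} proved that $D_k(H')$ is generated by trees and, if $k=2j$, by the $q(u)$ with $u\in\LL_{j+1}(H')$; see also \cite[Section 4.4]{Ver}. The monomials $[x_l,w]$ span $\LL_{j+1}(H')$. By (\ref{eq:quad}) the listed elements therefore generate $D_k(H')$, and they are multihomogeneous.
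\end{proof}

\subsection{Homology handlebodies}

A \emph{homology handlebody} of genus $g$ is a compact connected oriented $3$-manifold $U$, with an identification of $\partial U$ with $\partial V_g$, such that the inclusion $\iota_U:\Sigma\to U$ induces a surjection $H\to H_1(U)$ with kernel $A$. By duality $H_2(U)=0$. Stallings' theorem \cite{Sta65} then shows that the homomorphism
\begin{equation}\label{eq:stallings}
\pi'\longrightarrow\pi_1(U),\qquad x_i\longmapsto\iota_{U\#}(\beta_i),
\end{equation}
induces isomorphisms on all nilpotent quotients. We use it to identify the graded Lie ring of $\pi_1(U)$ with $\LL(H')$. We say that $U$ is \emph{$k$-standard} if $\iota_{U\#}(\mathbb{A})\subseteq\Gamma_{k+1}\pi_1(U)$.

For $f\in\M$, let $V_f$ be the manifold $V$ with its boundary parametrized by $f$, so that $\iota_{V_f}=\iota\circ f$. If $f\in J_k^L\M$, then $V_f$ is a $k$-standard homology handlebody. If $h\in\HH_V$, then $V_{hf}\cong V_f$ relative to the boundary.

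\begin{lemma}\label{lem:standard}
A homology handlebody $U$ is $k$-standard if and only if there is a homomorphism $\phi:\pi_1(U)\to N_k\pi'$ such that $\phi\circ\iota_{U\#}$ is induced by $\iota_\#$. Such a $\phi$ induces an isomorphism $N_k\pi_1(U)\cong N_k\pi'$.
\end{lemma}

\begin{proof}
If $U$ is $k$-standard, take the inverse of the isomorphism induced by (\ref{eq:stallings}). Conversely, any such $\phi$ induces a left inverse of this isomorphism. So it is injective on $N_k\pi_1(U)$, and it kills $\iota_{U\#}(\mathbb{A})$.
\end{proof}

\section{Surjectivity of the Johnson-Levine homomorphisms}\label{sec:onto}

\subsection{Mapping classes killed by a compression}

Fix an index $p$, and let $\N_p\subseteq\M$ be the stabilizer of the isotopy class of the oriented curve $\beta_p$. Cutting along $\beta_p$ and capping with two disks gives a homomorphism from $\N_p$ to the mapping class group of a surface of genus $g-1$. Let $\K_p$ be its kernel, a normal subgroup of $\N_p$.

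Let $C_p$ be obtained from $\partial V\times[0,1]$ by attaching a $2$-handle along $\beta_p\times\{1\}$. An element of $\K_p$, acting on $\partial V\times\{0\}$, extends to a homeomorphism of $C_p$ which is the identity on the other boundary component. It therefore extends by the identity over anything glued to that component. In particular $\K_p\subseteq\HH_W$.

\begin{example}\label{ex:phi}
The twist $t_{\beta_p}$ lies in $\K_p$. For $i\neq l$ put $\phi_{il}=t_{\beta_{il}}t_{\beta_i}^{-1}t_{\beta_l}^{-1}$. This mapping class lies in $\K_i\cap\K_l$, since compressing one of $\beta_i,\beta_l$ makes $\beta_{il}$ isotopic to the other. On $H$ it acts by $a_i\mapsto a_i\pm b_l$ and $a_l\mapsto a_l\pm b_i$, and it fixes the other basis vectors.
\end{example}

\begin{proposition}\label{prop:real}
Let $k\geq1$ and let $\xi\in D_k(H')$ have multidegree $(d_1,\ldots,d_g)$. Suppose that $d_p\geq1$ and that $d_z\leq1$ for some index $z$. Then $\xi=\tau_k^L(h)$ for some $h\in\K_p\cap\I\cap J_k^L\M$.
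\end{proposition}

The proof is given in subsection \ref{sub:proof}. The proposition implies the first conjecture of J. Levine, since $g>k$ gives $2g\geq k+3$.

\begin{theorem}\label{thm:onto}
If $2g\geq k+3$, then
$$\tau_k^L\left(\HH_W\cap\I\cap J_k^L\M\right)=D_k(H').$$
For arbitrary $g$ and $k$, every element of $D_k(H_1(V_g))$ is the value of $\tau_k^L$ on an element of $\HH_W\cap\I\cap J_k^L\M$ in genus $g+1$.
\end{theorem}

\begin{proof}
Decompose the element into multihomogeneous components. In the first case $\sum d_i=k+2<2g$, so some $d_z\leq1$. In the second case $d_{g+1}=0$. Apply Proposition \ref{prop:real} to each component, with any $p$ such that $d_p\geq1$.
\end{proof}

\subsection{Surgery along deep links}

\begin{lemma}\label{lem:deep}
Let $j\geq1$, and let $L=L_1\cup\cdots\cup L_n$ be a framed link in $V$ whose components represent elements $\ell_s\in\Gamma_{j+1}\pi'$, with classes $u_s\in\LL_{j+1}(H')$. Suppose that the result $U$ of surgery along $L$ is a homology handlebody. Then the meridian $\mu_s$ of $L_s$ lies in $\Gamma_{j+1}\pi_1(U)$, and $U$ is $2j$-standard. If $m_s\in\LL_{j+1}(H')$ is the class of $\mu_s$, then the class of $\iota_{U\#}(\alpha_i)$ in $\LL_{2j+1}(H')$ is
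$$\varepsilon\sum_{s=1}^n\overline{\partial_iu_s}\cdot m_s,$$
where the sign $\varepsilon$ depends only on the orientation conventions.
\end{lemma}

\begin{proof}
Let $E$ be the exterior of $L$ and put $Q=\pi_1(U)$. The map $\pi_1(E)\to N_j\pi'$ kills the meridians and the framing curves, so it factors through $Q$. By Lemma \ref{lem:standard} it identifies $N_jQ$ with $N_j\pi'$. Hence $\mu_s\in\Gamma_{j+1}Q$. The group $\Gamma_{j+1}Q/\Gamma_{2j+2}Q$ is abelian. Conjugation makes it a module over $N_jQ$, and so over $\Z[\pi']$.

Make $L$ transverse to the disks $\Delta_i$, and base its components by arcs which miss these disks. Reading the intersection points along $L_s$ gives a word $\ell_s=y_1\cdots y_N$. Suppose that $y_r=x_i^{\epsilon_r}$. Put $w_r=y_1\cdots y_{r-1}$ if $\epsilon_r=1$, and $w_r=y_1\cdots y_r$ if $\epsilon_r=-1$. The sum of the $\epsilon_rw_r$ over the points of $L_s\cap\Delta_i$ is the Fox derivative $\partial\ell_s/\partial x_i$.

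Push $\Delta_i$ slightly to its negative side. The punctured disk shows that, in $\pi_1(E)$, a conjugate of $\alpha_i$ is the product in some order of small loops around the punctures. These loops are based by paths which miss the original disks. Slide the loop at the $r$-th point of $L_s$ back along $L_s$. This shows that it equals $\tilde w_r^{-1}\mu_s^{\varepsilon\epsilon_r}\tilde w_r$, where $\tilde w_r\in\pi_1(E)$ maps to $w_r\in\pi'$. So the conjugate of $\alpha_i$ lies in $\Gamma_{j+1}Q$, and modulo $\Gamma_{2j+2}Q$ it is
$$\varepsilon\sum_s\overline{\left(\frac{\partial\ell_s}{\partial x_i}\right)}\cdot\mu_s,$$
where the bar is now induced by inversion in $\pi'$.

Let $I$ be the augmentation ideal of $\Z[\pi']$. We have $\ell_s-1=\sum_i(\partial\ell_s/\partial x_i)(x_i-1)$ and $\ell_s\in\Gamma_{j+1}\pi'$. Hence $\partial\ell_s/\partial x_i$ lies in $I^j$, with class $\partial_iu_s$ in $I^j/I^{j+1}=(H')^{\otimes j}$. An element of $I^j$ sends $\Gamma_{j+1}Q/\Gamma_{2j+2}Q$ into $\Gamma_{2j+1}Q/\Gamma_{2j+2}Q$, through the adjoint action of its class. Conjugation is trivial on the last quotient, and the lemma follows.
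\end{proof}

\begin{corollary}\label{cor:twist}
Let $j\geq1$, and let $c\subset\Sigma$ be a simple closed curve such that $\iota_\#(c)\in\Gamma_{j+1}\pi'$, with class $u$. Then $t_c\in J_{2j}^L\M$ and $\tau_{2j}^L(t_c)=\pm q(u)$.
\end{corollary}

\begin{proof}
The homology class of $c$ lies in $A$. So $t_c$ is the identity on $A$, and $\iota_*\circ(t_c)_*=\iota_*$. The homology handlebody $V_{t_c}$ is obtained from $V$ by surgery along a copy of $c$ pushed into the interior, with framing $\pm1$ relative to $\Sigma$ \cite{Lic62}. In the exterior, the longitude given by $\Sigma$ is homotopic to $c$. Hence the meridian is conjugate in $\pi_1(V_{t_c})=\pi'$ to $\iota_\#(t_c)_\#(c)^{\pm1}$, and so to $\iota_\#(c)^{\pm1}$. Its class is therefore $\pm u$. Now compare Lemma \ref{lem:deep} with (\ref{eq:tauL}) and (\ref{eq:q}).
\end{proof}

\subsection{Proof of Proposition \ref{prop:real}}\label{sub:proof}

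Write $\Sigma$ as the boundary connected sum of the handle $T_p$ containing $\alpha_p\cup\beta_p$ and a surface $S$ containing the other $\alpha_i$ and $\beta_i$.

\begin{lemma}\label{lem:tripods}
The group $\tau_1(\K_p\cap\I)$ contains $b_p\wedge\Lambda^2H$. The group $\tau_1(\N_p\cap\I)$ contains $b_p\wedge\Lambda^2H+\Lambda^3H_1(S)$.
\end{lemma}

\begin{proof}
We use D. Johnson's formula \cite{Joh80}. If two curves $c,c'$ cobound a subsurface of genus one with symplectic pair $(v,v')$, then $\tau_1(t_ct_{c'}^{-1})=\pm v\wedge v'\wedge[c]$.

Let $v,v'\in H_1(S)$ satisfy $\omega(v,v')=1$, and realize them by a one-holed torus $T\subset S$. Let $c$ be a band sum of $\partial T$ and $\beta_p$. Then $t_ct_{\beta_p}^{-1}t_{\partial T}^{-1}$ lies in $\K_p\cap\I$, and its image under $\tau_1$ is $\pm b_p\wedge v\wedge v'$. These elements $v\wedge v'$ span $\Lambda^2H_1(S)$.

Next let $d\subset S$ be a nonseparating curve, and let $d'$ be a band sum of $d$ and $\partial T_p$. Then $t_dt_{d'}^{-1}$ lies in $\K_p\cap\I$, and its image is $\pm a_p\wedge b_p\wedge[d]$. This proves the first assertion. The Torelli group of $S$ lies in $\N_p$ and maps onto $\Lambda^3H_1(S)$ by \cite{Joh80}, which gives the second.
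\end{proof}

By Lemma \ref{lem:gens}, there are two kinds of generators to realize.

\medskip
\textbf{Trees.} Let $T$ be a tree of degree $k$, colored by the $x_i$, with a leg colored $x_p$ and at most one leg colored $x_z$. Replace each color $x_i$ by $b_i$. We show that the new tree, still denoted by $T$, belongs to
$$E_k:=\tau_k(\K_p\cap J_k\M).$$
This is enough because $\tau_k^L=\iota_*\circ\tau_k$. Since $\K_p$ is normal in $\N_p$, we have
\begin{equation}\label{eq:ideal}
\left[E_r,\ \tau_1(\N_p\cap\I)\right]\subseteq E_{r+1}\qquad\text{for all }r\geq1.
\end{equation}
Suppose that a tree is colored by the $b_i$ and has exactly one leg colored $b_z$. Its bracket with $a_z\wedge b_l\wedge b_m$ is then, up to sign, the tree obtained by replacing that leg by the fork $[b_l,b_m]$.

Assume first that $b_z$ occurs once in $T$. Choose a second leg, with color $b_m$, such that $p\in\{m,z\}$. By the AS and IHX relations we may assume that
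$$T=b_m\odot[b_{l_1},[b_{l_2},\ldots,[b_{l_k},b_z]\ldots]],\qquad l_1,\ldots,l_k\neq z.$$
The tree $b_m\odot[b_{l_1},b_z]$ lies in $E_1$ by Lemma \ref{lem:tripods}. Up to sign, $T$ is obtained from it by taking brackets with $a_z\wedge b_{l_r}\wedge b_z$ for $r=2,\ldots,k$. Each of these elements either contains $b_p$ or lies in $\Lambda^3H_1(S)$. By Lemma \ref{lem:tripods} and (\ref{eq:ideal}), $T\in E_k$.

Assume now that $b_z$ does not occur, so that $z\neq p$. If $k=1$, Lemma \ref{lem:tripods} applies. If $k\geq2$, we may assume as before that $T$ is a linear tree with a leg colored $b_p$ at one end and a fork $[b_l,b_m]$ at the other. Replace this fork by a leg colored $b_z$. By the first case we get an element of $E_{k-1}$. Its bracket with $a_z\wedge b_l\wedge b_m\in\tau_1(\N_p\cap\I)$ is $\pm T$, so $T\in E_k$.

\medskip
\textbf{Halves of symmetric trees.} Let $k=2j$ and $u=[x_l,w]$, where $w$ is a Lie monomial of length $j$. The multidegree of $q(u)$ is even. So the hypothesis says that $u$ contains $x_p$ and does not contain $x_z$. We have to show that $q(u)$ belongs to the group
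$$F_k:=\tau_k^L(\K_p\cap\I\cap J_k^L\M).$$

Choose an index $i$ as follows. If $w$ does not contain $x_p$, then $l=p$ and we take $i=p$. Otherwise we take $i=z$. In both cases $w$ does not contain $x_i$, and the tree $x_i\odot w$ has a leg colored $x_p$.

There is a mapping class $\phi\in\K_p$ which fixes the homology classes $b_1,\ldots,b_g$ and satisfies
\begin{equation}\label{eq:phi}
\iota_\#\phi_\#(\alpha_i)\in\Gamma_j\pi',\qquad\text{with class }\pm w.
\end{equation}
Indeed, if $j=1$ and $w=x_m$, take $\phi=\phi_{im}$ from Example \ref{ex:phi}. If $j\geq2$, the case of trees gives $\phi\in\K_p\cap J_{j-1}\M$ with $\tau_{j-1}^L(\phi)=x_i\odot w$. The only term of this element whose first factor is $x_i$ is $x_i\otimes w$, so (\ref{eq:phi}) follows from (\ref{eq:tauL}).

Let $\gamma$ be the curve $\beta_i$; when $i=z$, we also allow $\gamma=\beta_{zl}$. Then $\gamma$ meets $\alpha_i$ once. Let $c$ be the boundary of a thin neighborhood of $\alpha_i\cup\gamma$. The curve $c$ is separating and disjoint from $\beta_p$. It bounds a disk in $V$, made of two copies of $\Delta_i$ and a band. Hence $t_c\in\N_p\cap\I\cap\HH_V$, and
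$$h:=\phi\,t_c\,\phi^{-1}t_c^{-1}=t_{\phi(c)}\,t_c^{-1}\in\K_p\cap\I.$$
The curve $c$ represents a commutator of $\alpha_i$ and $\gamma$. By (\ref{eq:phi}), $\iota_\#(\phi(c))$ lies in $\Gamma_{j+1}\pi'$, with class $\pm[\iota_*\gamma,w]$. Since $t_c\in J_{k+1}^L\M$, Corollary \ref{cor:twist} gives $h\in J_k^L\M$ and $\tau_k^L(h)=\pm q([\iota_*\gamma,w])$. Thus $q([\iota_*\gamma,w])\in F_k$.

If $i=p=l$, this element is $q(u)$. If $i=z$, we have obtained $q([x_z,w])$ and $q([x_z+x_l,w])$. By (\ref{eq:quad}),
$$q(u)=q([x_z+x_l,w])-q([x_z,w])-[x_z,w]\odot[x_l,w].$$
The last term is a tree with a leg colored $x_p$ and exactly one leg colored $x_z$, so it lies in $F_k$ too. This proves Proposition \ref{prop:real}. \qed

\section{Heegaard splittings and the Johnson-Levine filtration}\label{sec:heegaard}

A \emph{Heegaard splitting} of a compact connected oriented $3$-manifold is a decomposition into a handlebody in its interior and a piece obtained from a collar of the boundary of this handlebody by attaching $2$-handles and $3$-handles. Its genus is that of the handlebody. Such splittings exist in every large genus.

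\subsection{From homology handlebodies to handlebodies}

For $0\leq e\leq g$, let $C$ be obtained from $\partial V_g\times[0,1]$ by attaching $2$-handles along $\beta_{e+1},\ldots,\beta_g$. These cancel the last $1$-handles of $V_g$, so $V_g\cup C=V_e$. We identify the outer boundary of $C$ with $\partial V_e$, in such a way that the curves $\alpha_i,\beta_i$ with $i\leq e$ correspond. In this subsection $V$, $\M$, $H$ and $H'$ refer to genus $g$.

\begin{theorem}\label{thm:exchange}
Let $U$ be a $k$-standard homology handlebody of genus $e$, with a Heegaard splitting of genus $g$, where $2g\geq k+2$. Then there are $f\in\I\cap J_k^L\M$ and a homeomorphism $U\cong V_f\cup C$ which respects the splittings and is the identity on the boundary.
\end{theorem}

\begin{proof}
The outer piece of the splitting is a collar of $\partial U$ with $g-e$ one-handles attached. So it is homeomorphic to $C$ relative to $\partial U$, and $U\cong V_f\cup C$ for some $f\in\M$. We are free to multiply $f$ on the left by elements of $\HH_V$, and on the right by elements of $\K_p$ with $p>e$.

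We first arrange that $f\in\I$. Put $\Lambda=f_*^{-1}(A)$. Then
$$H_1(U)=H/(\Lambda+\langle b_{e+1},\ldots,b_g\rangle),$$
and in this group $b_1,\ldots,b_e$ form a basis while $a_1,\ldots,a_e$ vanish. It follows that $b_1,\ldots,b_g$ generate the free abelian group $H/\Lambda$ of rank $g$, so they form a basis. Therefore $\Lambda$ has a basis of the form $a_i+\sum_l\sigma_{il}b_l$. The matrix $\sigma$ is symmetric because $\Lambda$ is isotropic. It satisfies $\sigma_{il}=0$ for $i,l\leq e$, because $a_1,\ldots,a_e$ vanish in $H_1(U)$. By Example \ref{ex:phi}, some product $h$ of powers of the $t_{\beta_p}$ and $\phi_{pl}$, with $p>e$, satisfies $h_*(A)=\Lambda$. Then $(fh)_*$ preserves $A$. The group $\HH_V$ maps onto the stabilizer of $A$ in $\mathrm{Sp}(H)$ \cite{Bir75}. So a left multiplication brings $fh$ into $\I$.

Suppose now that $f\in\I\cap J_m^L\M$ with $1\leq m<k$. The inclusion $V_f\subset U$ induces a map from $\LL(H')$ to the graded Lie ring $\LL(x_1,\ldots,x_e)$ of $\pi_1(U)$. Since $f\in\I$, this is the projection $\mathrm{pr}$ which kills $x_{e+1},\ldots,x_g$. For $i\leq e$, the element $\iota_\#f_\#(\alpha_i)$ maps to a conjugate of $\iota_{U\#}(\alpha_i)$. The latter lies in $\Gamma_{k+1}\pi_1(U)\subseteq\Gamma_{m+2}\pi_1(U)$. By (\ref{eq:tauL}),
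$$(\mathrm{pr}\otimes\mathrm{pr})\,\tau_m^L(f)=0.$$
So each nonzero multihomogeneous component of $\tau_m^L(f)$ has $d_p\geq1$ for some $p>e$. It also has $d_z\leq1$ for some $z$, because $m+2<2g$. By Proposition \ref{prop:real}, it is the value of $\tau_m^L$ on an element of $\K_p\cap\I\cap J_m^L\M$. Multiplying $f$ on the right by the inverses of these elements, we obtain $f\in\I\cap J_{m+1}^L\M$. The theorem follows by induction on $m$.
\end{proof}

\begin{example}
The exterior of a knot $K$ in a homology sphere is a homology handlebody of genus one, with $\alpha_1$ the longitude. Its nilpotent quotients are cyclic, so it is $k$-standard for all $k$. Hence, for every $k$, the knot $K$ lies on a Heegaard surface and represents an element of $\Gamma_{k+1}$ of the fundamental group of one of the two handlebodies.
\end{example}

\subsection{Homology spheres}

The following theorem contains the second conjecture of J. Levine.

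\begin{theorem}\label{thm:spheres}
Let $2g\geq k+2$. Every Heegaard splitting of genus $g$ of an integral homology sphere is homeomorphic to $V_f\cup W$ for some $f\in\I\cap J_k^L\M$. One can choose $f$ to lie also in the $k$-th term of the Johnson-Levine filtration defined by $W$.
\end{theorem}

\begin{proof}
Remove a ball from the second handlebody and apply Theorem \ref{thm:exchange} with $e=0$. This gives $f\in\I\cap J_k^L\M$.

Now exchange the roles of $V$ and $W$ in Theorem \ref{thm:onto}, and apply it in degrees $1,\ldots,k-1$. We obtain $h\in\HH_V\cap\I$ such that $f^{-1}h$ lies in the $k$-th term of the filtration defined by $W$. Its inverse $h^{-1}f$ lies in the same subgroup, and it defines the same splitting as $f$. It is still in $\I\cap J_k^L\M$, because $h$ is.
\end{proof}

\subsection{Comparison with the Johnson filtration}

J. Levine \cite{Lev06} asked whether $J_k^L\M=J_k\M\cdot(\HH_V\cap J_1^L\M)$, and he proved it for $k\leq2$. A. Vera \cite{Ver} proved the analogue for homology cobordisms in all degrees, up to clasper surgery. Q. Faes \cite{Fae23} showed that the equality fails for $k=3$. Theorem \ref{thm:spheres} shows that the two filtrations are much further apart.

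\begin{corollary}
Let $k\geq5$ and $2g\geq k+2$. Then $J_k^L\M$ is not contained in $\HH_V\cdot J_5\M\cdot\HH_W$. In particular, $J_k^L\M\neq J_k\M\cdot(\HH_V\cap J_1^L\M)$.
\end{corollary}

\begin{proof}
The Poincar\'e sphere has a splitting of genus $g$, hence a gluing map in $J_k^L\M$. By \cite{PR} it has no gluing map in $J_5\M$. The last assertion follows because $J_k\M$ is a normal subgroup of $\M$ contained in $J_5\M$.
\end{proof}

\begin{remark}
We do not know whether the bounds on the genus in Theorems \ref{thm:onto} and \ref{thm:spheres} are necessary. In particular, we do not know whether one fixed splitting of a homology sphere can always be used for all $k$.
\end{remark}

\section{Classification of \texorpdfstring{$L_k$}{Lk}-equivalence}\label{sec:class}

\subsection{Nilpotent comparisons}

Fix a closed oriented surface $R$, possibly empty or disconnected. In this section $M$ and $M'$ are compact connected oriented $3$-manifolds whose boundaries are identified with $R$. Homeomorphisms between them are the identity on $R$.

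\begin{definition}
Let $V$ be embedded in the interior of $M$, with any genus, and write $M=V\cup X$. For $f\in J_k^L\M$, the manifold $V_f\cup X$ is obtained from $M$ by an \emph{$L_k$-surgery}. The equivalence relation generated by these surgeries and by homeomorphisms is \emph{$L_k$-equivalence}.
\end{definition}

Let $G$ be a finitely generated nilpotent group of class at most $k$. Choose an epimorphism $F\to G$ with $F$ free of finite rank. A class in $H_3(G)$ is \emph{$k$-free} if it lies in the image of $H_3(N_kF)$. Every homomorphism from a free group to $G$ lifts to $F$. So this subgroup does not depend on the epimorphism, and it contains the image of $H_3(N_kF')$ for every homomorphism $F'\to G$ with $F'$ free.

\begin{definition}
A \emph{$k$-comparison} of $M$ and $M'$ is a map $c:M\cup_R(-M')\to K(G,1)$ whose restrictions induce isomorphisms $N_k\pi_1(M)\cong G$ and $N_k\pi_1(M')\cong G$. Its \emph{class} is $c_*[M\cup_R(-M')]\in H_3(G)$.
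\end{definition}

When $R$ is empty, a $k$-comparison amounts to an isomorphism between $N_k\pi_1(M)$ and $N_k\pi_1(M')$. Its class is the difference of the images of the two fundamental classes.

\begin{theorem}\label{thm:main}
For every $k\geq1$, the following assertions are equivalent.
\begin{enumerate}
\item[(i)] $M$ and $M'$ are $L_k$-equivalent.
\item[(ii)] There is a $k$-comparison of $M$ and $M'$ whose class is $k$-free.
\item[(iii)] Every Heegaard splitting of $M$ has a stabilization $M=V\cup X$ such that $M'\cong V_f\cup X$ for some $f\in\I\cap J_k^L\M$.
\end{enumerate}
If $k=2j$, they are also equivalent to the following one.
\begin{enumerate}
\item[(iv)] There is a $j$-comparison of $M$ and $M'$ whose class is zero.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}

The implication (iii)$\Rightarrow$(i) is clear. For the others we need one more lemma.

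\begin{lemma}\label{lem:bordism}
Let $M=V\cup X$ be a Heegaard splitting, and suppose that $M$ and $M'$ have a $k$-comparison with $k$-free class. Then $M'\cong U\cup X$ for a $k$-standard homology handlebody $U$. If the class is zero, then $U$ can be obtained by surgery along a framed link in $V$ whose components lie in $\Gamma_{k+1}\pi'$.
\end{lemma}

\begin{proof}
The inclusion $V\subset M$ gives an epimorphism $r:N_k\pi'\to G$. Its kernel is normally generated by the attaching curves of the $2$-handles of $X$. Write the class of the comparison as $-r_*(\xi)$ with $\xi\in H_3(N_k\pi')$. Oriented bordism and homology agree in dimension three. So $\xi$ is represented by a map from a closed connected oriented $3$-manifold $P$ to $K(N_k\pi',1)$. If the class is zero we take $P=\mathbb{S}^3$. We get an epimorphism
$$\phi:\pi_1(V\#P)=\pi'*\pi_1(P)\longrightarrow N_k\pi'.$$
By the choice of $\xi$, there is a connected oriented cobordism relative to $R$ from $M\#P=(V\#P)\cup X$ to $M'$, with a map to $K(G,1)$ extending the given maps.

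\emph{Reduction to $2$-handles.} Decompose the cobordism into handles of indices $1$, $2$ and $3$. The group $\pi_1(M\#P)$ maps onto $G$. So we can slide the feet of the $1$-handles until the new generator of $\pi_1$ given by each of them maps trivially to $G$. Replace each $1$-handle by a $2$-handle attached along a $0$-framed unknot. This does not change the level above these handles, and the map to $K(G,1)$ still extends. Since $\pi_1(M')$ also maps onto $G$, the $3$-handles can be treated in the same way from the other end. Thus $M'$ is obtained from $M\#P$ by surgery along a framed link $L$, and the map to $K(G,1)$ extends over the trace of the surgery.

\emph{Position of the link.} By general position we may assume that $L\subset V\#P$. Each component maps trivially to $G$, so its image under $\phi$ lies in $\ker r$. Take the band sum of a component with a parallel copy of an attaching curve of $X$, along a band in $V\#P$ which avoids the rest of the link. This is an isotopy of $L$ in $M\#P$, across the core of the $2$-handle. By choosing the band, we can multiply the image under $\phi$ by any conjugate of the attaching curve or of its inverse. After finitely many such moves, all the components of $L$ lie in $\ker\phi$.

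Let $U$ be the result of surgery on $V\#P$ along $L$. Then $M'\cong U\cup X$. The map $\phi$ induces a homomorphism $\pi_1(U)\to N_k\pi'$, still denoted by $\phi$, which agrees with $\iota_\#$ on the boundary. The composite $r\circ\phi$ is the restriction of the given map $\pi_1(M')\to G$.

\emph{Homology of $U$.} Let $B\subseteq H$ be spanned by the attaching curves of $X$. The map
$$H_1(M')=H_1(U)/\iota_{U*}(B)\longrightarrow H'/\iota_*(B)=H_1(G)$$
induced by $\phi$ is an isomorphism. Hence the kernel of $\phi_*:H_1(U)\to H'$ is contained in $\iota_{U*}(H)$. Since $\phi_*\circ\iota_{U*}=\iota_*$ is onto, it follows that $\iota_{U*}$ is onto. Therefore $H^2(U)\cong H_1(U,\partial U)=0$, and $H_1(U)$ is torsion-free. Its rank is the genus of $V$, because the image of $H_1(\partial U)$ has that rank. So $\phi_*$ is an isomorphism and $\ker\iota_{U*}=A$. Thus $U$ is a homology handlebody, and it is $k$-standard by Lemma \ref{lem:standard}. When $P=\mathbb{S}^3$ we have $\ker\phi=\Gamma_{k+1}\pi'$, which gives the last assertion.
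\end{proof}

\emph{(ii)$\Rightarrow$(iii).} Let $M=V_e\cup X_0$ be a Heegaard splitting. Lemma \ref{lem:bordism} gives $M'\cong U\cup X_0$ with $U$ $k$-standard. Choose a Heegaard splitting of $U$ of genus $g$ with $2g\geq k+2$. By Theorem \ref{thm:exchange}, $U\cong V_f\cup C$ with $f\in\I\cap J_k^L\M_{g,1}$. Put $X=C\cup X_0$. Then $M=V_g\cup X$ is the $(g-e)$-fold stabilization of the given splitting, and $M'\cong V_f\cup X$.

\emph{(iv)$\Rightarrow$(iii).} Apply Lemma \ref{lem:bordism} with $j$ in place of $k$. The homology handlebody $U$ is obtained by surgery along a link with components in $\Gamma_{j+1}\pi'$. By Lemma \ref{lem:deep} it is $2j$-standard, and we conclude as above.

\emph{(i)$\Rightarrow$(ii).} Assertion (ii) is reflexive and symmetric in $M$ and $M'$. It is also transitive. Indeed, take comparisons of $(M,M')$ and $(M',M'')$, and identify their groups through $N_k\pi_1(M')$. After a homotopy the two maps agree on $M'$. They then give a comparison of $(M,M'')$ whose class is the sum of the two classes.

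It remains to treat $M=V\cup X$ and $M'=V_f\cup X$ with $f\in J_k^L\M$. Lemma \ref{lem:standard} gives a map $V\cup(-V_f)\to K(N_k\pi',1)$ which identifies the $k$-th nilpotent quotients of both halves with $N_k\pi'$. By van Kampen's theorem, $N_k\pi_1(M)$ and $N_k\pi_1(M')$ are both identified with
$$G=N_k\left(N_k\pi'*_{\pi_1(\partial V)}\pi_1(X)\right).$$
Compose the above map with $K(N_k\pi',1)\to K(G,1)$, and extend it by the same map on the two copies of $X$. This is a $k$-comparison. The two copies of $X$ cancel in its class, which is therefore the image of the class of $V\cup(-V_f)$ in $H_3(N_k\pi')$. So it is $k$-free.

\emph{(ii)$\Rightarrow$(iv).} Composing with $G\to N_jG$ gives a $j$-comparison. Its class lies in the image of
$$H_3(N_{2j}F)\longrightarrow H_3(N_jF)\longrightarrow H_3(N_jG).$$
K. Igusa and K. Orr \cite{IO01} proved that the first map is zero for every finitely generated free group $F$. This completes the proof. \qed

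\begin{remark}
For closed manifolds, (iv) is the condition shown in \cite{CGO01} to characterize the relation generated by $(\pm1)$-surgeries along knots in $\Gamma_{j+1}\pi_1$. That relation therefore coincides with $L_{2j}$-equivalence.
\end{remark}

\begin{example}
Let $M$ be closed. If $N_k\pi_1(M)$ is free nilpotent of class $k$ and rank $n$, then every class in its third homology group is $k$-free. Hence $M$ is $L_k$-equivalent to the connected sum of $n$ copies of $\mathbb{S}^1\times\mathbb{S}^2$ if and only if $N_k\pi_1(M)$ is such a group.

Suppose instead that $H_1(M)$ is finite cyclic. Then $N_k\pi_1(M)=H_1(M)$ for all $k$. Taking $F=\Z$, we see that the only $k$-free class is zero. The image of the fundamental class in $H_3(H_1(M))$ is equivalent to the linking form. So two such manifolds are $L_k$-equivalent, for one $k$ or for all $k$, exactly when their linking forms are isomorphic.
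\end{example}

\subsection{The LMO functor and \texorpdfstring{$L_k$}{Lk}-equivalence}

Let $M$ be a homology cobordism of $\Sigma$. By Stallings' theorem its top and bottom inclusions $m_\pm$ induce isomorphisms on nilpotent quotients. They define $\rho_k(M)=m_{-\#}^{-1}\circ m_{+\#}\in\mathrm{Aut}(N_k\pi)$, see \cite{GL05}. If $\rho_1(M)$ is the identity, $M$ is a \emph{homology cylinder}. In this case let $\widetilde{Z}^{Y,t}(M)$ be obtained from the value of the LMO functor \cite{CHM08} by removing the strut part and discarding the diagrams with loops.

\begin{corollary}\label{cor:LMO}
Two homology cobordisms $M$ and $M'$ of $\Sigma$ are $L_k$-equivalent if and only if $\rho_k(M)=\rho_k(M')$. Two homology cylinders are $L_k$-equivalent if and only if $\widetilde{Z}^{Y,t}(M)$ and $\widetilde{Z}^{Y,t}(M')$ agree in internal degrees less than $k$.
\end{corollary}

\begin{proof}
A $k$-comparison exists exactly when there is an isomorphism $N_k\pi_1(M)\cong N_k\pi_1(M')$ compatible with $m_-$ and $m_+$. This means that $\rho_k(M)=\rho_k(M')$. The group $G\cong N_k\pi$ is then free nilpotent, so the class of the comparison is $k$-free. The first assertion now follows from Theorem \ref{thm:main}.

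G. Massuyeau \cite{Mas12} identified $\widetilde{Z}^{Y,t}(M)$ with the action of $M$ on the Malcev Lie algebra of $\pi$, written in a suitable symplectic expansion. Under this identification, the terms of internal degree less than $k$ correspond to the action on the Malcev Lie algebra of $N_k\pi$. Since $N_k\pi$ is torsion-free, this action is equivalent to $\rho_k(M)$.
\end{proof}

\end{document}
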